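\documentclass{article}

\usepackage{amssymb,amsmath}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newcommand{\qed}{\hfill\(\Box\)\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the sharp rate of convergence\\ of the empirical covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_N$, $N\ge n$, be independent random vectors in $\R^n$ with uniformly sub-exponential marginals, whose Euclidean norms are $O((nN)^{1/4})$ with high probability. Adamczak, Litvak, Pajor and Tomczak-Jaegermann proved that
$$
\sup_{x\in S^{n-1}}\Big|\frac1N\sum_{i=1}^N\big(\ip{X_i}{x}^2-\E\ip{X_i}{x}^2\big)\Big|\le C\sqrt{\frac nN}
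$$
outside an event of probability at most $2\exp(-c\sqrt n)$. We give a short, self-contained proof of their theorem in its full generality. The decoupling and chaining on which it rested are replaced by a greedy choice of sample vectors and Bessel's inequality.
\end{abstract}

\bigskip

Let $A$ be an $n\times N$ matrix with independent columns $X_1,\dots,X_N$, and let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $AA^\top$. If the entries of $A$ are i.i.d.\ with mean zero, variance one and finite fourth moment, the Bai--Yin theorem \cite{BY} says that $\lambda_{\min}/N$ and $\lambda_{\max}/N$ tend to $(1\mp\sqrt\beta)^2$ as $n\to\infty$ and $n/N\to\beta\in(0,1)$. One therefore expects the empirical covariance matrix $AA^\top/N$ to lie within $C\sqrt{n/N}$ of its mean. Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT10,ALPT11} established this for fixed $n$ and $N$, with no independence between the coordinates of a column. The purpose of this note is to prove their result by elementary means.

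\smallskip

We write $\ip{\cdot}{\cdot}$ for the scalar product, $|\cdot|$ for both the Euclidean norm and cardinality, and $u_+=\max\{u,0\}$. The letter $C$ stands for absolute constants, which may change from line to line. Throughout, $M=\max_{i\le N}|X_i|$.

There are two hypotheses in \cite{ALPT11}. The first is that all marginals have $\psi_1$ norm at most $\psi$, that is,
\begin{equation}\label{psi}
\E\exp\big(|\ip{X_i}{y}|/\psi\big)\le 2\qquad\mbox{for all } i\le N \mbox{ and } |y|\le 1 .
\end{equation}
The second is the boundedness condition, which for $n\le N$ reads
\begin{equation}\label{bdd}
\PP\big(M>K(nN)^{1/4}\big)\le\exp(-\sqrt n).
\end{equation}
The vectors need not be centered, isotropic or identically distributed. We prove the following statement, which is Theorem~1 of \cite{ALPT11} with $c=1/2$.

\begin{theorem}\label{main}
Suppose that $1\le n\le N$, that $\psi,K\ge1$, and that the independent random vectors $X_1,\dots,X_N\in\R^n$ satisfy (\ref{psi}) and (\ref{bdd}). Then the inequality
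$$
\sup_{x\in S^{n-1}}\Big|\frac1N\sum_{i=1}^N\big(\ip{X_i}{x}^2-\E\ip{X_i}{x}^2\big)\Big|\le C(\psi+K)^2\sqrt{\frac nN}
$$
holds with probability at least $1-2\exp(-\sqrt n/2)$.
\end{theorem}

\noindent
{\bf Remarks.\ \ 1. }
The difficulty is to control the large values of $|\ip{X_i}{x}|$ for all $x$ at once. In \cite{ALPT11} this is done by quoting Theorem~3.13 of \cite{ALPT10}, a bound on $|Az|$ for sparse vectors $z$. That bound, in the line of Bourgain's work \cite{B}, is proved by decoupling the quadratic form $|Az|^2$, cutting $z$ into dyadic blocks, and chaining through nets adapted to these blocks.
\newline
{\bf 2. }
Decoupling and chaining remain in Talagrand's account \cite[Section~9.4]{T} and in Zhivotovskiy's dimension-free version \cite{Z}. The extensions to heavy tails by Mendelson and Paouris \cite{MP}, by Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT} and by Tikhomirov \cite{Ti} also rest on chaining for quadratic forms. Srivastava and Vershynin \cite{SV} use a different method, but it requires tail bounds for projections of every rank and does not give Theorem~\ref{main}.
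\newline
{\bf 3. }
The proof below has no decoupling inequality, no dyadic blocks and no chaining, and it does not pass through $|Az|$. Apart from the inequalities of Bessel and Markov, it uses only the volumetric bound: the unit ball and the unit sphere of a $d$-dimensional Euclidean space contain $\varepsilon$-nets with at most $(1+2/\varepsilon)^d$ points.

\medskip

If each $\E X_iX_i^\top$ is the identity, the supremum in Theorem~\ref{main} equals $\|AA^\top/N-\mathrm{Id}\|$. This gives the quantitative Bai--Yin estimate of \cite{ALPT11}.

\begin{corollary}
If the vectors in Theorem~\ref{main} are isotropic, then with probability at least $1-2\exp(-\sqrt n/2)$ both $\lambda_{\min}/N$ and $\lambda_{\max}/N$ lie within $C(\psi+K)^2\sqrt{n/N}$ of $1$.
\end{corollary}

The principal example is that of isotropic log-concave vectors. For these $\psi$ and $K$ are absolute constants, by Borell's lemma and Paouris' theorem \cite{P}; see \cite[Example~2]{ALPT11}.

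\medskip

As in \cite{B,ALPT10,ALPT11}, we truncate the variables $\ip{X_i}{x}^2$ and treat the bounded part on a net. The next theorem bounds what the truncation removes.

\begin{theorem}\label{excess}
Let $X_1,\dots,X_N\in\R^n$ be independent and satisfy (\ref{psi}) with $\psi=1$, and let $b,t>0$. With probability at least $1-e^{-t}$,
$$
\sup_{x\in S^{n-1}}\sum_{i=1}^N\big(\ip{X_i}{x}^2-b\big)_+\le C\Big(M^2+t^2+\frac Nb\Big).
$$
\end{theorem}

The idea is to replace $x$ by its projection onto the span of a few sample vectors, since such a span is independent of the rest of the sample. For $I\subset\{1,\dots,N\}$ let $B_I$ be the Euclidean unit ball of $\mathrm{span}\{X_i: i\in I\}$, with $B_\emptyset=\{0\}$. Put $L=\lceil N/2\rceil$, and for $1\le k\le L$ define
$$
D_k=\max_{I,J}\ \sup_{y\in B_I}\ \frac1k\sum_{j\in J}|\ip{X_j}{y}|,
$$
where $I$ and $J$ range over {\em disjoint} subsets of $\{1,\dots,N\}$ with $|I|=k-1$ and $|J|=k$.

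We need two lemmas. The first is deterministic, and it is the one step that we have not found in the literature. The selection in its proof resembles orthogonal matching pursuit \cite{PRK}, and we use it in the manner of sample compression \cite{LW}. The second is a routine union bound, of the same kind as Lemmas~3.3 and~3.4 of \cite{ALPT10}; quantities similar to $D_k$ also occur in \cite{GLPT,Ti}. Together the lemmas split $(\ip{X_i}{x})_{i\le N}$ into a part bounded in $\ell_2$ and a part bounded in $\ell_4$, a type of decomposition used in \cite{MP}.

\begin{lemma}\label{greedy}
Let $X_1,\dots,X_N\in\R^n$ and $x\in S^{n-1}$ be arbitrary, and let $a_1\ge\dots\ge a_N$ be the numbers $|\ip{X_i}{x}|$ in non-increasing order. There are $r_1,\dots,r_L\ge0$ with $\sum_k r_k^2\le1$ such that
$$
a_{2k-1}\le D_k+Mr_k\qquad\mbox{for all } k\le L.
$$
\end{lemma}

\noindent
{\bf Proof. }
Relabel the vectors so that $a_i=|\ip{X_i}{x}|$; this changes neither $D_k$ nor $M$. We construct sets $\emptyset=I_0\subset I_1\subset\dots\subset I_L$ with $|I_k|=k$ and $I_k\subset\{1,\dots,2k-1\}$. Let $x_k\in B_{I_k}$ denote the orthogonal projection of $x$ onto $\mathrm{span}\{X_i:i\in I_k\}$, so that $x_0=0$.

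Given $I_{k-1}$, the set $J=\{1,\dots,2k-1\}\setminus I_{k-1}$ has $k$ elements. By the definition of $D_k$, some $j\in J$ satisfies $|\ip{X_j}{x_{k-1}}|\le D_k$. Put $I_k=I_{k-1}\cup\{j\}$. Since $j\le 2k-1$ and $x-x_k$ is orthogonal to $X_j$,
$$
a_{2k-1}\le|\ip{X_j}{x}|=|\ip{X_j}{x_k}|\le D_k+M\,|x_k-x_{k-1}| .
$$
The spans are nested, so the increments $x_k-x_{k-1}$ are the projections of $x$ onto mutually orthogonal subspaces. By Bessel's inequality, the numbers $r_k=|x_k-x_{k-1}|$ satisfy $\sum_k r_k^2\le 1$.
\qed

\begin{lemma}\label{union}
Under the assumptions of Theorem~\ref{excess}, with probability at least $1-e^{-t}$,
$$
D_k\le \ell_k+\frac{2t}{k}\quad\mbox{for all } k\le L,\qquad\mbox{where }\ \ell_k=4\ln\frac{14N}{k}.
$$
\end{lemma}

\noindent
{\bf Proof. }
Fix $k$, $I$, $J$ as in the definition of $D_k$, and condition on $(X_i)_{i\in I}$. The ball $B_I$ is now fixed, and it contains a $(1/2)$-net $\Lambda$ with at most $5^k$ points. The function $f(y)=\sum_{j\in J}|\ip{X_j}{y}|$ is a seminorm, so $\sup_{B_I}f\le\max_\Lambda f+\frac12\sup_{B_I}f$, that is, $\sup_{B_I}f\le2\max_\Lambda f$.

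As $J$ is disjoint from $I$, independence and (\ref{psi}) give $\E e^{f(y)}\le2^k$ for each $y\in\Lambda$. By Markov's inequality, for every $s>0$,
$$
\PP\Big(\sup_{B_I}f>ks\Big)\le 5^k\,2^k\,e^{-ks/2}.
$$
This holds conditionally, and hence also unconditionally. Since $2k-1\le N$, the number of pairs $(I,J)$ is at most $\binom N{k-1}\binom Nk\le\binom Nk^2\le(eN/k)^{2k}$. Taking $s=\ell_k+2t/k$, we obtain
$$
\PP(D_k>s)\le\Big(\frac{eN}{k}\Big)^{2k}\,10^k\,\Big(\frac{k}{14N}\Big)^{2k}e^{-t}
=\Big(\frac{10e^2}{196}\Big)^ke^{-t}\le2^{-k}e^{-t}.
$$
It remains to sum over $k$.
\qed

From now on we use the elementary inequality
\begin{equation}\label{elem}
(u-b)_+\le u^2/b\qquad(u\ge0,\ b>0).
\end{equation}

\noindent
{\bf Proof of Theorem~\ref{excess}. }
On the event of Lemma~\ref{union}, take any $x\in S^{n-1}$ and apply Lemma~\ref{greedy}. It gives $a_{2k-1}^2\le3M^2r_k^2+12t^2/k^2+3\ell_k^2$. Using $a_{2k}\le a_{2k-1}$, and then (\ref{elem}) with $u=3\ell_k^2$, we get
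$$
\sum_{i=1}^N(a_i^2-b)_+\le2\sum_{k=1}^L(a_{2k-1}^2-b)_+
\le6M^2\sum_{k=1}^Lr_k^2+24t^2\sum_{k=1}^L\frac1{k^2}+\frac{18}{b}\sum_{k=1}^L\ell_k^4 .
$$
The three sums on the right are at most $1$, $2$ and $4^4N\int_0^1\ln^4(14/u)\,du=CN$, respectively.
\qed

\noindent
{\bf Proof of Theorem~\ref{main}. }
Replacing $X_i$ by $X_i/\psi$ and $K$ by $K/\psi$, we may assume that $\psi=1$; the condition $K\ge1$ will not be used. Since $e^{|u|}\ge1+u^4/24$, condition (\ref{psi}) gives
\begin{equation}\label{fourth}
\E\ip{X_i}{x}^4\le24\qquad\mbox{for all } i\le N \mbox{ and } x\in S^{n-1}.
\end{equation}
Let $T=\sum_{i\le N}(X_iX_i^\top-\E X_iX_i^\top)$. We have to show that $\|T\|\le C(1+K)^2\sqrt{nN}$ with the stated probability.

Choose $b=\sqrt{N/n}$, so that $bn=N/b=\sqrt{nN}$. For $x\in S^{n-1}$ put $Y_i=\min\{\ip{X_i}{x}^2/b,\,1\}$. Then $\ip{X_i}{x}^2=bY_i+(\ip{X_i}{x}^2-b)_+$, and therefore $|\ip{Tx}{x}|\le S_1(x)+S_2(x)+S_3(x)$, where
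$$
S_1(x)=b\,\Big|\sum_{i=1}^N(Y_i-\E Y_i)\Big|,\qquad
S_2(x)=\sum_{i=1}^N\big(\ip{X_i}{x}^2-b\big)_+,\qquad
S_3(x)=\E S_2(x).
$$
Fix a $(1/4)$-net ${\cal N}\subset S^{n-1}$ with at most $9^n$ points.

\medskip

\noindent
{\bf Estimate for $S_1$:\ }
We have $0\le Y_i\le1$, and $e^u\le1+u+u^2$ for $|u|\le1$. Hence $\E e^{\pm Y_i}\le\exp(\pm\E Y_i+\E Y_i^2)$. By (\ref{fourth}), $\sum_i\E Y_i^2\le24N/b^2=24n$, so independence yields $\E\exp\big(\pm\sum_i(Y_i-\E Y_i)\big)\le e^{24n}$. Markov's inequality and the union bound now give
$$
\PP\Big(\max_{x\in{\cal N}}S_1(x)>28\sqrt{nN}\Big)\le2\cdot9^n\,e^{24n-28n}\le e^{-n}.
$$

\medskip

\noindent
{\bf Estimates for $S_2$ and $S_3$:\ }
Apply Theorem~\ref{excess} with $t=\sqrt n$, and use (\ref{bdd}) and $n\le\sqrt{nN}$. With probability at least $1-2e^{-\sqrt n}$,
$$
\sup_{x\in S^{n-1}}S_2(x)\le C\big(M^2+n+\sqrt{nN}\big)\le C(K^2+2)\sqrt{nN}.
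$$
By (\ref{elem}) and (\ref{fourth}), $S_3(x)\le24N/b=24\sqrt{nN}$ for every $x\in S^{n-1}$.

\medskip

Finally, $T$ is symmetric, so $\|T\|=|\ip{Tx}{x}|$ for some $x\in S^{n-1}$. If $y\in{\cal N}$ and $|x-y|\le1/4$, then $|\ip{Tx}{x}-\ip{Ty}{y}|=|\ip{T(x-y)}{x+y}|\le\|T\|/2$. Consequently
$$
\|T\|\le2\max_{y\in{\cal N}}|\ip{Ty}{y}|\le C(1+K)^2\sqrt{nN}
$$
outside an event of probability $p\le3e^{-\sqrt n}$. Since $p\le\sqrt p\le2e^{-\sqrt n/2}$, the proof is complete.
\qed

\end{document}
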